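\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Lp}{\mathscr L_\psi}
\newcommand{\K}{\mathscr K}
\newcommand{\E}{\mathscr E}
\newcommand{\M}{\mathscr M}
\newcommand{\FT}{\mathfrak F}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ind}{\operatorname{Ind}}

\title{A Short Proof of the Laumon--Malgrange Formulas\\
for $\ell$-adic Local Fourier Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Fu's formulas for the three $\ell$-adic local Fourier
transformations, over any perfect field and with a tame factor of any rank. The
Fourier integrand extends to a lisse sheaf on an explicit smooth model of
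$\mathbb G_m$ whose special fibre is a disjoint union of affine lines. The
cohomology of these lines is the predicted representation, and it injects into
the cohomology of the generic fibre because specialization preserves cup
products.

\medskip
\noindent {\bf Key words:} local Fourier transformation, Legendre
transformation, specialization.

\medskip
\noindent {\bf Mathematics Subject Classification:} 14F20, 11L05.
\end{abstract}

\section*{Introduction}

Laumon's local Fourier transformations $\FT^{(0,\infty')}$,
$\FT^{(\infty,\infty')}$ and $\FT^{(\infty,0')}$ govern the ramification of
Deligne's Fourier transformation. Laumon and Malgrange (\cite{L} 2.6.3) predicted
that on sheaves induced from Artin--Schreier sheaves they are given by the
Legendre transformation. Fu \cite{Fu} corrected the prediction by a quadratic
character and proved it. Our purpose is to give a simpler proof of his theorem.

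\medskip
Fix a perfect field $k$ of characteristic $p>0$ with algebraic closure $\bar k$,
a prime $\ell\neq p$, and a nontrivial character
$\psi:\mathbb F_p\to\Ql^{\,*}$. For a function $f$ on a $k$-scheme, $\Lp(f)$ is
the rank one sheaf obtained from the torsor $T^p-T=f$ by means of $\psi^{-1}$.
For a unit $g$ and a sheaf $\K$ on $\mathbb G_{m,k}$, we write $\K(g)$ for
$g^*\K$. If $p$ is odd, $\K_{\chi_2}$ is the Kummer sheaf of order two, and
$$G(\chi_2,\psi)=H^1_c(\mathbb G_{m,\bar k},\K_{\chi_2}\otimes\Lp)$$
is the one-dimensional $\mathrm{Gal}(\bar k/k)$-module of the quadratic Gauss sum
(\cite{SGA45} Sommes trig.\ \S4). Put $\eta_0=\Spec k((t))$ and
$\eta_\infty=\Spec k((1/t))$, and define $\eta_{0'}$, $\eta_{\infty'}$ likewise
with the dual coordinate $t'$. Sheaves on these schemes are identified with
Galois representations. The $r$-th power map is denoted by $[r]$, and
derivatives are denoted by dots.

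Let $r,s\geq1$ be prime to $p$ and let $z\in\{0,\infty\}$. Let $\alpha(t)$ be a
Laurent series on $\eta_z$ with a pole of order $s$, and let $at^m$ be its leading
term. Thus $m=-s$ if $z=0$, and $m=s$ if $z=\infty$. Let $\K$ be a lisse
$\Ql$-sheaf on $\mathbb G_{m,k}$, tame at $0$ and $\infty$, and set
$$V=[r]_*\bigl(\Lp(\alpha)\otimes\K|_{\eta_z}\bigr).$$
Put $z'=0'$ if $z=\infty$ and $s<r$, and put $z'=\infty'$ otherwise.

\begin{theorem}\label{main}
{\rm (i)} Let $z=\infty$. Then $\FT^{(\infty,\infty')}(V)=0$ if $s\leq r$, and
$\FT^{(\infty,0')}(V)=0$ if $s\geq r$.

{\rm (ii)} Assume that $n=|m-r|$ is prime to $p$, which forces $p$ to be odd.
Define
$$\delta(t)=-\frac{\dot\alpha(t)}{rt^{r-1}},\qquad
\beta(t)=\alpha(t)+t^r\delta(t),\qquad \lambda=\frac12m(m-r)a,$$
and let $\delta:\eta_z\to\eta_{z'}$ be the morphism $t'=\delta(t)$. Then
$$\FT^{(z,z')}(V)\cong\delta_*W,\qquad
W=\Lp(\beta)\otimes\K|_{\eta_z}\otimes\K_{\chi_2}(\lambda t^s)\otimes
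G(\chi_2,\psi).$$
\end{theorem}

A change of coordinate gives the form considered by Laumon and Malgrange.

\begin{theorem}\label{LM}
In Theorem \ref{main} {\rm (ii)}, assume that $k$ is algebraically closed, and
let $e=\pm1$ be the sign of $m-r$. Solve $\dot\alpha(t)+rt^{r-1}t'^n=0$ for $t$ as
a Laurent series $\mu(t')$ on $\eta_{z'}$, and put
$\tilde\beta(t')=\alpha(\mu(t'))+\mu(t')^rt'^n$. Then
$$\FT^{(z,z')}(V)\cong
[n]_*\bigl(\Lp(\tilde\beta)\otimes\K(t'^e)\otimes\K_{\chi_2}(t'^s)\bigr).$$
\end{theorem}

Theorem \ref{main} contains the three parts of \cite{Fu} Theorem 0.1, where it is
also assumed that $s<p$, that $\K$ has rank one, and that $\alpha$ equals its
polar part.\footnote{In \cite{Fu} the right-hand side is written as the
restriction to $\eta_{z'}$ of a direct image from $\mathbb G_m$. For $z=0$ this
makes no difference. For $z=\infty$ only the branch of $\delta$ at $\infty$ is to
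be taken, as in the proof given there. For example, if $r=2$, $\alpha=t^3+t$ and
$\K=\Ql$, the global map $\delta$ has degree two, while the local transform has
rank one.} Theorem \ref{LM} contains \cite{Fu} Theorems 0.2--0.4.

\medskip
The proof imitates Laplace's method. One magnifies a neighbourhood of each
critical point of the phase $\alpha(t)+t't^r$ until the integrand becomes a
constant times a Gaussian. We do this at all $n$ conjugate critical points at
once, by a single equation (\ref{model}). It defines a smooth affine model of
$\mathbb G_m$, stable under the Galois group, on which the integrand is lisse. The
isomorphism of Theorem \ref{main} is the specialization map of this model,
followed by the projection from the global transform to the local one.

\medskip
Let us compare this with the earlier proofs. Fu finds one direct factor of
$\delta^*\FT^{(z,z')}(V)$ by computing vanishing cycles, using a henselian Morse
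lemma, the local acyclicity of the Fourier kernel, and the local transform of a
Kummer sheaf. He then recovers the whole representation through a reduction to
the irreducible case, the involutivity of the Legendre transformation, and a
classification of indecomposable representations of the inertia group.
Rojas-Le\'on \cite{RL} extends the vanishing cycle computation to local
convolutions over $\overline{\mathbb F}_p$. He removes the condition $s<p$, and
obtains the induced representation from the permutation of the critical points,
as we do.

The closest work is that of Abbes and Saito \cite{AS}. Their theorem does not need
$s<p$ either, and it covers Artin--Schreier--Witt characters and certain wild
coverings, which we do not treat. They analyse vanishing cycles on a blow-up of a
product of two traits, inject $\delta_*W$ into the local transform, and compare
ranks. The rescaling that makes the phase quadratic and the plan of injecting and
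counting are theirs. The variable $x=t/u$ below and the passage from the global
to the local transform are as in \cite{Fu}. Lemma \ref{sp} is an elementary
algebraic version, with coefficients, of an injectivity criterion of Mieda
\cite{M} for affinoids, which he traces to discussions with Tsushima. As we
understand it, the same comparison of $H^1_c$ with $H^1$ lies behind the direct
factor in \cite{AS}. An affine line in a special fibre also serves to study a
particular local Fourier transform in \cite{GL3}. For formal connections the
corresponding formulas are due to Fang \cite{Fa} and Sabbah \cite{Sa}.

The simplification here comes from the model (\ref{model}). With it there are no
vanishing cycles to compute, no Morse lemma and no question of irreducibility,
and one argument covers the three transformations, all ranks and all perfect
fields. The only cohomology group we compute is that of $\Lp(w^2)$ on the affine
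line. About local Fourier transformations we use just two general results of
Laumon, both also used in \cite{Fu}: their relation to the global transformation,
and the formulas for their ranks and conductors.

\medskip
In \S1 we embed $\delta_*W$ in the global Fourier transform. In \S2 we state
Laumon's two results and deduce the theorems.

\section{Key lemmas}

We work under the hypotheses of Theorem \ref{main} (ii). Our goal is Proposition
\ref{embed}.

Let $L$ be the field of $\eta_z$, with its variable renamed $u$, so that $t$
remains available as the coordinate of $\mathbb G_m$. Let $F$ be the field of
$\eta_{z'}$, embedded in $L$ by $t'=\delta(u)$. Let $\bar F\supset\bar k$ be an
algebraic closure of $L$, with valuation ring $O$ and maximal ideal
$\mathfrak m$. The ring $O$ is strictly henselian with residue field $\bar k$.
Write $\Gamma_L\subset\Gamma_F$ for the absolute Galois groups, acting on
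$\bar F$. Then $\delta_*W=\Ind_{\Gamma_L}^{\Gamma_F}W$.

By Hensel's lemma,
\begin{equation}\label{root}
t'=\delta(u)=-\frac{ma}{r}\,(uv)^{m-r}\quad\hbox{for some } v\in L
\hbox{ with } v\equiv1\bmod\mathfrak m.
\end{equation}
So $L=F(uv)$ is totally and tamely ramified of degree $n$ over $F$, and the
conjugates of $uv$ are its multiples by the $n$-th roots of unity. Hence, if
$u=u_1,\ldots,u_n$ are the conjugates of $u$, the elements $x_i=u_i/u$ are units
of $O$ with pairwise distinct residues.

Write $\alpha=\alpha_0+\alpha_1$, where $\alpha_0\in k[t,1/t]$ is the polar part
together with the constant term. Since $\alpha_1$ vanishes at $z$, the sheaf
$\Lp(\alpha_1)$ on $\eta_z$ is trivial by Hensel's lemma. The phase and the
integrand are
$$f(t)=\alpha_0(t)+t't^r\in F[t,1/t],\qquad
\E=\Lp(f)\otimes\K(t)\ \hbox{ on }\mathbb G_{m,F}.$$
Choose $\epsilon\in\bar F$ with $\epsilon^{-2}=\lambda u^m$. As
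$u^{-m}\in\mathfrak m$, we have $\epsilon\in\mathfrak m$.

On $\mathbb G_{m,\bar k}$, the sheaf $\K$ is obtained from the tower of torsors
$T^N=t$, $p\nmid N$, by means of a representation of $\varprojlim\mu_N(\bar k)$
(\cite{SGA1} XIII 2.12). Therefore, for units $c$ and $g$ on a $\bar k$-scheme,
\begin{equation}\label{tame}
\K(cg)\cong\K(g)\quad\hbox{if $c$ has a compatible system of $N$-th roots, }
p\nmid N.
\end{equation}

\begin{lemma}\label{taylor}
The function $h=f(u(1+\epsilon w))-\beta(u)$ belongs to
$O[w,(1+\epsilon w)^{-1}]$, and its reduction modulo $\mathfrak m$ is $w^2$.
\end{lemma}

\begin{proof}
The Laurent polynomial $g(x)=u^{-m}f(ux)$ has coefficients in $O$, and by
(\ref{root}) it reduces to $a(x^m-\frac mr x^r)$. Write
$$g(x)=g(1)+\dot g(1)(x-1)+(x-1)^2g_2(x),\qquad g_2\in O[x,1/x].$$
Then $g_2(1)=\frac12\ddot g(1)\equiv\lambda\bmod\mathfrak m$. Multiplying by $u^m$
and putting $x=1+\epsilon w$ gives
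$$h=\bigl(f(u)-\beta(u)\bigr)+u\dot f(u)\,\epsilon w
+\lambda^{-1}g_2(1+\epsilon w)\,w^2.$$
By the definitions of $\beta$ and $\delta$, we have $f(u)-\beta(u)=-\alpha_1(u)$
and $u\dot f(u)=-u\dot\alpha_1(u)$. Both lie in $\mathfrak m$.
\end{proof}

\begin{lemma}\label{gauss}
The $\mathrm{Gal}(\bar k/k)$-module $H^1_c(\mathbb A^1_{\bar k},\Lp(w^2))$ is
isomorphic to $G(\chi_2,\psi)$, and the involution $(w,T)\mapsto(-w,T)$ of the
torsor $T^p-T=w^2$ acts on it by $-1$. Its canonical map to
$H^1(\mathbb A^1_{\bar k},\Lp(w^2))$ is bijective.
\end{lemma}

\begin{proof}
Let $j:\mathbb G_m\to\mathbb A^1$ be the inclusion. By the projection formula,
$[2]_*\Lp(w^2)=\Lp\oplus j_!(\K_{\chi_2}\otimes\Lp)$, and the involution acts on
the two summands by $1$ and $-1$ respectively. Since
$H^*_c(\mathbb A^1_{\bar k},\Lp)=0$, the first two assertions follow. The last
holds because the wild inertia group at $\infty$ has no invariants on $\Lp(w^2)$,
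so that the extension of this sheaf by zero to $\mathbb P^1$ is also its total
direct image.
\end{proof}

Let $\pi:X\to\Spec O$ be smooth and affine of relative dimension one, and let
$\mathscr G$ be a lisse $\Ql$-sheaf on $X$. Since $O$ is strictly henselian, the
closed stalk of $R^1\pi_!\mathscr G$ is its group of global sections, which maps
to the generic stalk. By proper base change, this is a homomorphism
$$\mathrm{sp}:H^1_c(X_{\bar k},\mathscr G)\to H^1_c(X_{\bar F},\mathscr G).$$
It commutes with automorphisms of the triple $(O,X,\mathscr G)$. Here and below,
constructions over $O$ are made for a lattice modulo $\ell^\nu$, and the limit
over $\nu$ is taken in the cohomology of the fibres. Proper base change and the
trace morphism (\cite{SGA4} XVII 5.2.6, XVIII 2.9) do not require a noetherian
base.

\begin{lemma}\label{sp}
If $H^1_c(X_{\bar k},\mathscr G)\to H^1(X_{\bar k},\mathscr G)$ is injective, then
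so is $\mathrm{sp}$.
\end{lemma}

\begin{proof}
Cup product and trace give a morphism of sheaves on $\Spec O$
$$R^1\pi_!\mathscr G\otimes R^1\pi_!\mathscr G^\vee\to R^2\pi_!\Ql\to\Ql(-1),$$
compatible with base change. Its target is constant, so
$\langle\mathrm{sp}(b),\mathrm{sp}(c)\rangle=\langle b,c\rangle$ for all
$b\in H^1_c(X_{\bar k},\mathscr G)$ and $c\in H^1_c(X_{\bar k},\mathscr G^\vee)$.
If $\mathrm{sp}(b)=0$, then $b$ is orthogonal to every $c$. By Poincar\'e duality
on $X_{\bar k}$, the image of $b$ in $H^1(X_{\bar k},\mathscr G)$ is zero. Hence
$b=0$.
\end{proof}

\begin{proposition}\label{embed}
There is a $\Gamma_F$-equivariant injection
$\Ind_{\Gamma_L}^{\Gamma_F}W\hookrightarrow H^1_c(\mathbb G_{m,\bar F},\E)$.
\end{proposition}

\begin{proof}
{\it The model.} Let $X\subset\Spec O[x,1/x,y]$ be defined by
\begin{equation}\label{model}
\epsilon y=\prod_{i=1}^n\Bigl(\frac{x}{x_i}-1\Bigr).
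\end{equation}
Since $\epsilon\neq0$ and the $x_i$ have distinct residues, the Jacobian
criterion shows that $X$ is smooth over $O$. We identify its generic fibre with
$\mathbb G_{m,\bar F}$ by $t=ux$. In particular $X$ is integral and normal. Its
special fibre is the disjoint union of the $n$ affine lines
$D_i=\{x=x_i\bmod\mathfrak m\}$, each with coordinate $y$.

The action of $\Gamma_F$ on the coefficients of $\bar F[t,1/t]$ multiplies
$x=t/u$ and $y=\epsilon^{-1}\prod_i(t/u_i-1)$ by units of $O$, so it extends to
$X$. The point $t=u_i$ extends to the section $(x,y)=(x_i,0)$, which meets $D_i$.
Thus $\Gamma_F$ permutes the lines as it permutes the points $u_i$. The action is
transitive, and the stabilizer of $D=D_1$ is $\Gamma_L$.

\medskip
{\it Extension of $\E$.} Let $U=X-\bigcup_{i\geq2}D_i$. The function
$$w=\frac{x-1}{\epsilon}=\frac{y}{\prod_{i\geq2}(x/x_i-1)}$$
is regular on $U$ and restricts to an affine coordinate on $D$, and
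$1+\epsilon w=x$ is a unit. On $\mathbb G_{m,L}$ we have
\begin{equation}\label{split}
\E=\Lp(h)\otimes\M,\qquad h=f-\beta(u),\qquad\M=\Lp(\beta(u))\otimes\K(t).
\end{equation}
By Lemma \ref{taylor}, $\Lp(h)$ extends to a lisse sheaf on $U$ whose restriction
to $D$ is $\Lp(w^2)$. Over $\bar F$ the sheaf $\Lp(\beta(u))$ is constant, so
$\M\cong\K(ux)\cong\K(x)$ by (\ref{tame}). The sheaf $\K(x)$ is lisse on $U$, and
it is constant on $D$ because $x=1$ there. Hence $\E$ extends from
$\mathbb G_{m,\bar F}$ to a lisse sheaf on $U$. Applying $\Gamma_F$, we see that
it extends to each conjugate of $U$. These $n$ open sets cover $X$ and any two of
them meet in the generic fibre, so $\E$ extends to a lisse sheaf on $X$.

On a normal integral scheme, restriction of lisse sheaves to a nonempty open
subset is fully faithful, since connected finite \'etale coverings are
irreducible. So all these extensions are unique, and we keep the same names for
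them. For the same reason the action of $\Gamma_F$ on $\E$ extends over $X$, and
(\ref{split}) extends to a $\Gamma_L$-equivariant decomposition over $U$.

\medskip
{\it The special fibre.} As $\M|_D$ is constant, we have an isomorphism of
$\Gamma_L$-modules
$$H^1_c(D,\E)\cong H^1_c(D,\Lp(w^2))\otimes H^0(D,\M).$$
An element $\sigma\in\Gamma_L$ fixes $x$ and $h$, and its action on the torsor
$T^p-T=h$ fixes $T$. On $D$ it acts through its action on $\bar k$ and through
$w\mapsto(\epsilon/\sigma\epsilon)w=\pm w$. The character
$\sigma\mapsto\epsilon/\sigma\epsilon$ is
$\K_{\chi_2}(\lambda u^m)\cong\K_{\chi_2}(\lambda u^s)$. By Lemma \ref{gauss}, the
first factor is therefore $\K_{\chi_2}(\lambda u^s)\otimes G(\chi_2,\psi)$.

For the second factor, let $\iota:\Spec O\to U$ be the section $(x,y)=(1,0)$. It
commutes with $\Gamma_L$. Both $\M|_D$ and $\iota^*\M$ are constant, so
restriction gives equivariant isomorphisms
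$$H^0(D,\M)\xrightarrow{\ \sim\ }(\iota^*\M)_{\bar k}
\xleftarrow{\ \sim\ }H^0(\Spec O,\iota^*\M)
\xrightarrow{\ \sim\ }(\iota^*\M)_{\bar F}.$$
The last term is the stalk of $\M$ at the $L$-rational point $t=u$, that is, the
representation $\Lp(\beta(u))\otimes\K(u)$. Thus $H^1_c(D,\E)\cong W$, and
$$H^1_c(X_{\bar k},\E)=\bigoplus_{i=1}^nH^1_c(D_i,\E)\cong
\Ind_{\Gamma_L}^{\Gamma_F}W.$$
By Lemma \ref{gauss}, the map $H^1_c\to H^1$ is bijective for $\E|_D$, and hence
for its conjugates $\E|_{D_i}$. So Lemma \ref{sp} applies, and $\mathrm{sp}$ is
the required injection.
\end{proof}

\section{Proof of the theorems}

We use the following two results of Laumon.

\medskip
(a) (\cite{L} 2.3.3.1 (iii) and 2.3.2.) Let $\mathscr F$ be a lisse $\Ql$-sheaf on
$\mathbb G_{m,k}$, let $F$ be the field of $\eta_{z'}$, and consider the
$\Gamma_F$-module $H=H^1_c(\mathbb G_{m,\bar F},\mathscr F\otimes\Lp(t't))$. If
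$z'=\infty'$, then
$$H\cong\FT^{(0,\infty')}(\mathscr F|_{\eta_0})\oplus
\FT^{(\infty,\infty')}(\mathscr F|_{\eta_\infty}).$$
If $z'=0'$, there is an exact sequence of $\Gamma_F$-modules, with unramified
first term,
$$H^1_c(\mathbb G_{m,\bar k},\mathscr F)\to H\to
\FT^{(\infty,0')}(\mathscr F|_{\eta_\infty}).$$

(b) (\cite{L} 2.4.3.) Let $N$ be a $\Ql$-sheaf of rank $\mathrm{rk}$ and Swan
conductor $\mathrm{sw}$ on $\eta_0$ or $\eta_\infty$, as appropriate.
\begin{itemize}
\item $\FT^{(0,\infty')}(N)$ has rank $\mathrm{rk}+\mathrm{sw}$ and Swan
conductor $\mathrm{sw}$.
\item $\FT^{(\infty,\infty')}(N)$ is zero if all slopes of $N$ are $\leq1$, and has
rank $\mathrm{sw}-\mathrm{rk}$ if they are all $>1$.
\item $\FT^{(\infty,0')}(N)$ is zero if all slopes of $N$ are $\geq1$, and has rank
$\mathrm{rk}-\mathrm{sw}$ if they are all $<1$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
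Let $d$ be the rank of $\K$. Then $V$ has rank $rd$, all its slopes equal $s/r$,
and its Swan conductor is $sd$ (\cite{K} 1.13). So (b) gives (i). It also shows
that in (ii) the rank of $\FT^{(z,z')}(V)$ is $nd$, which is the rank of
$\delta_*W$. It remains to find an injection $\delta_*W\to\FT^{(z,z')}(V)$.

Take $\mathscr F=[r]_*(\Lp(\alpha_0)\otimes\K)$ on $\mathbb G_{m,k}$. It restricts
to $V$ on $\eta_z$, and it is tame at the other point of $\{0,\infty\}$. By the
projection formula, $H=H^1_c(\mathbb G_{m,\bar F},\E)$. From (a) we get an
equivariant map
$$q:H\to\FT^{(z,z')}(V).$$
By (a) and (b), its kernel is zero, tame or unramified according as $(z,z')$ is
$(0,\infty')$, $(\infty,\infty')$ or $(\infty,0')$. In each case the wild inertia
group $P$ of $F$ acts trivially on $\ker q$.

Since $L/F$ is tame, $P$ is also the wild inertia group of $L$. It acts on $W$
through the character $\Lp(\beta)$. This character of $P$ is nontrivial, because
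$\beta$ has leading term $a(1-m/r)t^m$ and so has a pole of order $s$ prime to
$p$. Its conjugates under $\Gamma_F$ are nontrivial too, so $\delta_*W$ has no
nonzero $P$-invariants. Hence the copy of $\delta_*W$ in $H$ given by Proposition
\ref{embed} meets $\ker q$ trivially, and $q$ maps it injectively into
$\FT^{(z,z')}(V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LM}]
The equation defining $\mu$ reads $\delta(\mu(t'))=t'^n$. Since $k=\bar k$,
(\ref{root}) shows that $\delta(t)$ has $n$ distinct $n$-th roots on $\eta_z$, each
equal to $t^e$ times a unit of the valuation ring. Each root defines an
isomorphism $\eta_z\to\eta_{z'}$, and the solutions $\mu:\eta_{z'}\to\eta_z$ are
the inverses of these isomorphisms. We have $\delta\circ\mu=[n]$, so
$$\FT^{(z,z')}(V)\cong\delta_*W\cong[n]_*\mu^*W.$$
Now $\beta(\mu(t'))=\tilde\beta(t')$, and $G(\chi_2,\psi)$ is trivial. Moreover
$\lambda$ and $\mu(t')/t'^e$ are units of a strictly henselian ring, so they have
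compatible systems of roots of all orders prime to $p$. By (\ref{tame}),
$\mu^*\K\cong\K(t'^e)$ and
$\mu^*\K_{\chi_2}(\lambda t^s)\cong\K_{\chi_2}(t'^{es})\cong\K_{\chi_2}(t'^s)$.
Substituting these in $\mu^*W$ gives the formula.
\end{proof}

\end{document}
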